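\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand{\WO}{\overset{\scriptscriptstyle0}{W}\,\!}

\begin{document}

\title[Barriers and Morrey coefficients]
{A barrier proof of Krylov's solvability theorems for
elliptic equations with Morrey lower-order coefficients}
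\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=a^{ij}D_{ij}+b^{i}D_{i}-c$, where $a$ has small mean
oscillation and $b$ and $c\geq0$ have small Morrey norms on small
balls. N.V.~Krylov proved that $\lambda u-Lu=f$ is uniquely solvable
in $W^{2}_{p}$ for $\lambda\geq0$ in bounded $C^{1,1}$-domains and for
$\lambda>0$ in $\bR^{d}$. We give a short proof, which compares $u$
with an explicit barrier plus a corrector. It uses no probability
theory and no bootstrap in $p$, and it removes the requirement that
the Morrey exponent of $b$ exceed a certain $d_{0}>d/2$.
\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to the main results of Krylov's paper
\cite{Kr_23}, which extends \cite{Kr_21} from $b\in L_{d}$,
$c\in L_{d/2}$ to coefficients in Morrey classes. They concern the
equation $\lambda u-Lu=f\in L_{p}$, where
$$
Lu=L_{0}u+b^{i}D_{i}u-cu,\qquad L_{0}u=a^{ij}D_{ij}u,
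$$
and the coefficients are measurable functions on $\bR^{d}$, $d\geq3$.
Singularities like $|b|=\beta/|x|$ and $c=\beta/|x|^{2}$ with small
$\beta$ are allowed.

For large $\lambda$ the lower-order terms are a small perturbation.
The real problem is to go down to $\lambda=0$ in a bounded domain, and
to any $\lambda>0$ in $\bR^{d}$, when $c\geq0$. In \cite{Kr_23} this
is done as follows. Interior estimates and a chain of exponents lead
from $p$ to some $r>d/2$ and show that a power of the resolvent maps
$L_{p}$ into $L_{\infty}$. Then Aleksandrov-type and exit time
estimates for diffusions with Morrey drift, proved in other papers,
give a contraction in $L_{\infty}$ and exponential decay of solutions.
Finally, the case of $\bR^{d}$ is reduced to that of a large ball by
decomposing $f$.

We replace all these steps with one observation. Let $Sh$ be the
average of $h$ over balls of radius much smaller than $\rho$. Then
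$\lambda-L+\rho^{-2}S$ is close to $\lambda+\rho^{-2}-L$, so that for
small $\rho$ it is invertible for {\em every\/} $\lambda\geq0$. In
other words, any $g\in L_{p}$ equals $(\lambda-L)h$ up to the error
$\rho^{-2}Sh$. This error is {\em bounded}, however close $p$ is to
$1$, and a bounded error can be dominated with the help of an ordinary
barrier $\psi$ for $L_{0}$. The singular term $b^{i}D_{i}\psi$, which
the barrier itself produces, is simply included in $g$. Bounded domains
and the whole space differ only in the choice of $\psi$.

Apart from textbook facts, we rely only on the large-$\lambda$ theorem
for $L_{0}$ from \cite{DK_11} and \cite{Kr_08}, which is also the
starting point of \cite{Kr_23}. No result on operators with unbounded
coefficients is quoted. The argument also gives more than is stated in
\cite{Kr_23}. For instance, it covers
$|b|=\beta/|(x^{1},x^{2})|$ for $1<p<2$ and small $\beta$, although for
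$d\geq4$ this drift is not even locally in $L_{d/2}$.

The closest earlier work is \cite{Kr_23} itself, together with
\cite{Kr_21} and Chapter 11 of \cite{Kr_08}, whose scheme it follows.
Dong and Krylov \cite{DKr} give an analytic proof of an Aleksandrov
estimate in a ball for Morrey drifts. It needs a Morrey exponent larger
than $d_{0}$ and smallness at all scales up to the size of the ball,
whereas smallness only at small scales is treated by probabilistic
means in \cite{Kr_diff}. The recent preprint of Jung \cite{Ju} deals
with more general spaces and domains for large $\lambda$.

Several of our ingredients are old. Lemma \ref{lemma mult} is a local
form of inequalities due to Fefferman \cite{Fe_83}, Adams \cite{Ad_86},
and Chiarenza and Frasca \cite{CF_90}, and its proof is a variant of
standard dyadic arguments (cf.\ \cite{SW_92}, \cite{Pe_94}). The
barrier in Section \ref{section bounded} is the one from Theorem 3.7 of
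\cite{GT}. Conjugation by a slowly varying weight goes back to Combes
and Thomas \cite{CT_73}, and integration with respect to the center of
such a weight is used in Section 11.6 of \cite{Kr_08}. Cancelling a bad
drift term by means of an auxiliary equation is in the spirit of
Zvonkin \cite{Zv_74}. What we have not seen elsewhere is the use of
$\lambda-L+\rho^{-2}S$ to correct barriers.

The results are stated in Section \ref{section main}. Section
\ref{section aux} collects the tools, and Section \ref{section large}
disposes of large $\lambda$. The new argument occupies Section
\ref{section two}. It is applied to bounded domains in Section
\ref{section bounded} and to $\bR^{d}$ in Section \ref{section whole}.
We do not revisit the applications to stochastic equations given in
\cite{Kr_23}.

We finish with notation. Throughout, $\Omega$ is either $\bR^{d}$ or a
bounded $C^{1,1}$-domain, and $\|\cdot\|$ is the norm in
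$L_{p}(\Omega)$. The space $\WO^{2}_{p}(\Omega)$ consists of the
functions in $W^{2}_{p}(\Omega)$ with zero trace on $\partial\Omega$
(no condition if $\Omega=\bR^{d}$). Spaces written without a domain are
taken over $\bR^{d}$. We write $B_{r}(x)$ for the ball with center $x$
and radius $r$, $B_{r}=B_{r}(0)$, $r_{B}$ for the radius of a ball $B$,
$\dashint$ for the mean value, and $M$ for the Hardy--Littlewood
maximal operator. The relation $[w]_{A_{1}}\leq K$ means that
$Mw\leq Kw$ (a.e.). Finally, $p'=p/(p-1)$, and constants $N$ without
indices may change from line to line.

\section{Main results}
\label{section main}

Fix $p\in(1,d]$, $\delta\in(0,1]$, and $R_{0},R_{a},K\in(0,\infty)$,
and set
$$
P=(d,\delta,p,K,R_{a},\Omega).
$$
The next three assumptions are those of \cite{Kr_23}.

\begin{assumption}
\label{assumption a}
The matrix $a(x)$ is symmetric with eigenvalues in
$[\delta,\delta^{-1}]$ for every $x$, and
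$$
\dashint_{B}\dashint_{B}|a(x)-a(y)|\,dxdy\leq\theta_{a}
\quad\text{whenever}\quad r_{B}\leq R_{a}.
$$
\end{assumption}

\begin{assumption}
\label{assumption b}
For some $q_{b}\in[p,d]$,
\begin{equation}
\label{morrey b}
\Big(\dashint_{B}|b|^{q_{b}}\,dx\Big)^{1/q_{b}}\leq\theta_{b}r_{B}^{-1}
\quad\text{whenever}\quad r_{B}\leq R_{0}.
\end{equation}
In case $q_{b}=p$ we also require that $[|b|^{p}]_{A_{1}}\leq K$.
\end{assumption}

\begin{assumption}
\label{assumption c}
For some $q_{c}\in[p,\infty)$ one of the following holds:

(i) $q_{c}>d/2$ and $\|c\|_{L_{q_{c}}}\leq K$;

(ii) $q_{c}\leq d/2$,
$$
\Big(\dashint_{B}|c|^{q_{c}}\,dx\Big)^{1/q_{c}}\leq\theta_{c}r_{B}^{-2}
\quad\text{whenever}\quad r_{B}\leq R_{0},
$$
and, in case $q_{c}=p$, also $[|c|^{p}]_{A_{1}}\leq K$.
\end{assumption}

In the three theorems below these assumptions are supposed to hold with
the positive constants
$$
\theta_{a}=\theta_{a}(d,\delta,p),\qquad
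\theta_{b}=\theta_{b}(q_{b},P),\qquad
\theta_{c}=\theta_{c}(q_{c},P).
$$
The first is taken from Theorem \ref{theorem L0}, and the other two are
determined by \eqref{theta} and, for Theorem \ref{theorem bounded}
only, by \eqref{theta extra}. None of them depends on $R_{0}$.

\begin{theorem}
\label{theorem large}
There are $\lambda_{0}\geq1$ and $N$, depending only on
$P,q_{b},q_{c},R_{0}$, such that for $\lambda\geq\lambda_{0}$ the
operator $\lambda-L$ is an isomorphism of $\WO^{2}_{p}(\Omega)$ onto
$L_{p}(\Omega)$ and
\begin{equation}
\label{est large}
\|D^{2}u\|+\sqrt\lambda\|Du\|+\lambda\|u\|\leq N\|(\lambda-L)u\|,
\qquad u\in\WO^{2}_{p}(\Omega).
\end{equation}
\end{theorem}

The proof is in Section \ref{section large}. Our main concern is the
next two results.

\begin{theorem}
\label{theorem bounded}
Let $\Omega$ be bounded and $c\geq0$. Then for every $\lambda\geq0$ and
$f\in L_{p}(\Omega)$ the equation $\lambda u-Lu=f$ has exactly one
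solution $u\in\WO^{2}_{p}(\Omega)$, and
$$
\|u\|_{W^{2}_{p}(\Omega)}\leq N\|f\|_{L_{p}(\Omega)},\qquad
N=N(P,q_{b},q_{c},R_{0}).
$$
\end{theorem}

The proof is in Section \ref{section bounded}.

\begin{theorem}
\label{theorem whole}
Let $\Omega=\bR^{d}$, $c\geq0$, and $\varepsilon_{0}>0$. Then for every
$\lambda\geq\varepsilon_{0}$ and $f\in L_{p}$ the equation
$\lambda u-Lu=f$ has exactly one solution $u\in W^{2}_{p}$, and
$$
\|u\|_{W^{2}_{p}}\leq N\|f\|_{L_{p}},\qquad
N=N(P,q_{b},q_{c},R_{0},\varepsilon_{0}).
$$
\end{theorem}

The proof is in Section \ref{section whole}.

\begin{remark}
These are Theorems 2.5, 2.8, and 2.9 of \cite{Kr_23} (in the numbering
of the arXiv version), the last two with fewer hypotheses. There, as
here, the smallness constants are not given numerically, and ours
depend on no additional parameters. Theorems 2.8 and 2.9 of
\cite{Kr_23} also assume that $q_{b}>d_{0}(d,\delta)$, where
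$d_{0}\in(d/2,d)$, and impose smallness conditions for a chain of
exponents between $p$ and some $r>d/2$. Theorem 2.9 of \cite{Kr_23}
has, in addition, a smallness condition depending on
$\varepsilon_{0}$. We need none of these.
\end{remark}

\section{Auxiliary results}
\label{section aux}

For the operator without lower-order terms we use the following known
result, see Theorem 8 of \cite{DK_11} for bounded $\Omega$ and Theorem
6.4.1 of \cite{Kr_08} for $\bR^{d}$.

\begin{theorem}
\label{theorem L0}
There are $\theta_{a}=\theta_{a}(d,\delta,p)>0$ and
$\hat\lambda,\hat N\geq1$, the last two depending only on
$d,\delta,p,R_{a},\Omega$, such that under Assumption
\ref{assumption a}, for $\lambda\geq\hat\lambda$, the operator
$\lambda-L_{0}$ is an isomorphism of $\WO^{2}_{p}(\Omega)$ onto
$L_{p}(\Omega)$ and
$$
\|D^{2}u\|+\sqrt\lambda\|Du\|+\lambda\|u\|
\leq\hat N\|(\lambda-L_{0})u\|,\qquad u\in\WO^{2}_{p}(\Omega).
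$$
\end{theorem}

One lemma takes care of both $b$ and $c$.

\begin{lemma}
\label{lemma mult}
Let $k\in\{1,2\}$, $q\in[p,\infty)$, $\rho,\theta>0$, and let $V\geq0$
satisfy
$$
\Big(\dashint_{B}V^{q}\,dx\Big)^{1/q}\leq\theta r_{B}^{-k}
\quad\text{whenever}\quad r_{B}\leq\rho.
$$
If $q=p$, suppose also that $[V^{p}]_{A_{1}}\leq K$. Then, with
$N=N(d,p,q,K)$,
$$
\|Vu\|_{L_{p}}\leq N\theta\sum_{j=0}^{k}\rho^{j-k}\|D^{j}u\|_{L_{p}},
\qquad u\in W^{k}_{p}.
$$
\end{lemma}

\begin{proof}
By the reverse H\"older inequality (Chapter V of \cite{St_93}), if
$[w]_{A_{1}}\leq K$, then
$(\dashint_{B}w^{s}\,dx)^{1/s}\leq N\dashint_{B}w\,dx$ for all balls,
where $s>1$ and $N$ depend only on $d,K$. Hence we may assume that
$q>p$. By scaling and density we may also assume that $\rho=1$ and
$u\in C^{\infty}_{0}$.

Below $Q$ and $Q'$ run through the dyadic cubes with side
$\ell_{Q}\leq1$. Put
$$
f=\sum_{j=0}^{k}|D^{j}u|,\qquad
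\alpha_{Q}=\ell_{Q}^{k}|Q|\Big(\dashint_{Q}V^{q}\,dx\Big)^{1/q}.
$$
Since $Q$ is covered by $N(d)$ balls of radius $\ell_{Q}$, we have
$\alpha_{Q}\leq N\theta|Q|$. By the concavity of $t^{1/q}$, the sum of
$\alpha_{Q'}$ over $Q'\subset Q$ with $\ell_{Q'}=2^{-n}\ell_{Q}$ is at
most $2^{-nk}\alpha_{Q}$. Thus
\begin{equation}
\label{carleson}
\sum_{Q'\subset Q}\alpha_{Q'}\leq N\theta|Q|.
\end{equation}

Fix $\zeta\in C^{\infty}_{0}(B_{1})$ with $\zeta(0)=1$. Taylor's
formula for $\zeta(y)u(x+y)$ along the rays issuing from $y=0$,
averaged over their directions, gives
$$
|u(x)|\leq N\int_{B_{1}}|y|^{k-d}f(x+y)\,dy
\leq N\sum_{Q\ni x}\ell_{Q}^{k}\dashint_{3Q}f\,dy,
$$
where $3Q$ is the concentric cube with side $3\ell_{Q}$. Therefore, for
$0\leq g\in L_{p'}$, H\"older's inequality on each $Q$ yields
$$
\int_{\bR^{d}}V|u|g\,dx\leq N\sum_{Q}\alpha_{Q}\inf_{Q}F,\qquad
F:=(Mf)\big(M(g^{q'})\big)^{1/q'}.
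$$
For $t>0$ consider the cubes with $\inf_{Q}F>t$. The maximal ones among
them are disjoint and lie in $\{F>t\}$. By \eqref{carleson}, the sum of
$\alpha_{Q}$ over all these cubes is at most $N\theta|\{F>t\}|$. We
integrate in $t$, and then use H\"older's inequality and the maximal
theorem (note that $q'<p'$), to get
$$
\sum_{Q}\alpha_{Q}\inf_{Q}F\leq N\theta\int_{\bR^{d}}F\,dx
\leq N\theta\|f\|_{L_{p}}\|g\|_{L_{p'}}.
$$
The assertion follows by duality.
\end{proof}

It is convenient to measure functions in $W^{2}_{p}(\Omega)$ by the
norm
$$
[v]_{\rho}=\|D^{2}v\|+\rho^{-1}\|Dv\|+\rho^{-2}\|v\|.
$$

\begin{corollary}
\label{corollary mult}
Under Assumptions \ref{assumption b} and \ref{assumption c} there are
$N_{b}=N_{b}(q_{b},P)$ and $N_{c}=N_{c}(q_{c},P)$ such that, for
$0<\rho\leq R_{0}\wedge1$ and $v\in W^{2}_{p}(\Omega)$,
$$
\big\||b|(|Dv|+\rho^{-1}|v|)\big\|\leq N_{b}\theta_{b}[v]_{\rho},
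$$
$$
\|cv\|\leq
\begin{cases}
N_{c}\rho^{2-d/q_{c}}[v]_{\rho}&\text{if } q_{c}>d/2,\\
N_{c}\theta_{c}[v]_{\rho}&\text{if } q_{c}\leq d/2.
\end{cases}
$$
\end{corollary}

\begin{proof}
A bounded $\Omega$ has an extension operator that is bounded in
$L_{p}$, $W^{1}_{p}$, and $W^{2}_{p}$ simultaneously. As $\rho\leq1$,
it increases $[v]_{\rho}$ by at most a factor $N(d,p,\Omega)$. So let
$\Omega=\bR^{d}$. For $b$, apply Lemma \ref{lemma mult} with $k=1$ to
$D_{i}v$ and $v$. For $c$ with $q_{c}\leq d/2$, apply it with $k=2$ to
$v$. If $q_{c}>d/2$, define $s\in(p,\infty]$ by $1/s=1/p-1/q_{c}$.
Since $d/p-d/s<2$, we have $W^{2}_{p}\subset L_{s}$, and after scaling
$\|cv\|\leq K\|v\|_{L_{s}}\leq NK\rho^{2-d/q_{c}}[v]_{\rho}$.
\end{proof}

The maximum principle is needed only for regular coefficients and only
in qualitative form.

\begin{lemma}
\label{lemma max}
Let $a$ be uniformly continuous and uniformly elliptic, $b$ and $c$
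bounded, $c\geq0$, and $\lambda\geq0$. Let $v\in W^{2}_{p}(\Omega)$ be
such that $(\lambda-L)v$ is bounded and nonnegative. If $\Omega$ is
bounded, suppose that $v-\psi\in\WO^{2}_{p}(\Omega)$ for a nonnegative
$\psi\in C^{2}(\bar\Omega)$. Then $v\geq0$.
\end{lemma}

\begin{proof}
All references here are to \cite{GT}. In a bounded $\Omega$ the
Dirichlet problem for $\lambda-L$ is uniquely solvable in
$W^{2}_{s}(\Omega)$ for each $s\in(1,\infty)$ (Theorem 9.15). Hence
$v\in W^{2}_{d}(\Omega)\subset C(\bar\Omega)$. For supersolutions of
this class the maximum of $v_{-}$ is attained on the boundary (Theorem
9.1), so $v\geq0$. If $\Omega=\bR^{d}$, then $v$ is locally in
$W^{2}_{d}$ (Lemma 9.16), and the local maximum principle (Theorem
9.20) gives $v_{-}(x)\leq N\|v\|_{L_{p}(B_{1}(x))}$ with $N$
independent of $x$. Thus $v_{-}(x)\to0$ as $|x|\to\infty$, and we apply
Theorem 9.1 in large balls.
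\end{proof}

\section{Proof of Theorem \ref{theorem large}}
\label{section large}

Choose $\theta_{b},\theta_{c}>0$ so that
\begin{equation}
\label{theta}
4\hat NN_{b}\theta_{b}\leq1,\qquad 4\hat NN_{c}\theta_{c}\leq1.
\end{equation}
For the rest of the paper let $\rho$ be the largest number such that
$\rho\leq R_{0}\wedge\hat\lambda^{-1/2}$ and, if $q_{c}>d/2$, also
$4\hat NN_{c}\rho^{2-d/q_{c}}\leq1$. By Corollary \ref{corollary mult},
\begin{equation}
\label{small}
\big\||b|(|Dv|+\rho^{-1}|v|)\big\|+\|cv\|\leq\frac{1}{2\hat N}[v]_{\rho},
\qquad v\in W^{2}_{p}(\Omega).
\end{equation}

Set $\lambda_{0}=\rho^{-2}$. For $\lambda\geq\lambda_{0}$ the left-hand
side of \eqref{est large} is at least $[u]_{\rho}$. Hence Theorem
\ref{theorem L0} and \eqref{small} show that
$(L-L_{0})(\lambda-L_{0})^{-1}$ has norm at most $1/2$ in
$L_{p}(\Omega)$. It follows that $\lambda-L$ is invertible and that
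\eqref{est large} holds with $N=2\hat N$. \qed

\begin{remark}
\label{remark reduction}
Let $0\leq\lambda\leq\lambda_{0}$, $u\in\WO^{2}_{p}(\Omega)$, and
$f=(\lambda-L)u$. Estimate \eqref{est large} with $\lambda_{0}$ in
place of $\lambda$ gives
$[u]_{\rho}\leq2\hat N(\|f\|+\lambda_{0}\|u\|)$. In view of Theorem
\ref{theorem large} and the method of continuity in $\lambda$, to prove
Theorems \ref{theorem bounded} and \ref{theorem whole} it is therefore
enough to show that
\begin{equation}
\label{goal}
\|u\|\leq N\|f\|
\end{equation}
for $\lambda\geq0$ and for $\lambda\geq\varepsilon_{0}$, respectively.

In proving \eqref{goal} we use nothing about the coefficients except
Assumption \ref{assumption a}, \eqref{morrey b}, \eqref{small}, and
$c\geq0$. These four properties persist, with the same constants, when
$a$ is mollified and $b,c$ are replaced by $bI_{|b|\leq n}$ and
$c\wedge n$. Since $|b||Du|$ and $cu$ are in $L_{p}(\Omega)$, the
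resulting operators $L^{n}$ satisfy $\|L^{n}u-Lu\|\to0$ by dominated
convergence. Accordingly, from now on {\em $a$ is uniformly continuous,
$b$ and $c$ are bounded, and $c\geq0$}.
\end{remark}

\section{Two auxiliary results using averaging}
\label{section two}

The function $\phi(x)=\exp(-\sqrt{1+|x|^{2}})$ satisfies
\begin{equation}
\label{phi}
e^{-1-|x|}\leq\phi(x)\leq e^{-|x|},\qquad |D\phi|\leq\phi,\qquad
|D^{2}\phi|\leq N(d)\phi.
\end{equation}
Given $\kappa\in(0,1]$, put
$$
\eta_{z}(x)=\phi\big(\kappa(x-z)/\rho\big),\qquad
Sh(z)=\dashint_{B_{\kappa\rho}(z)}h\,dx,
$$
where $h$ is extended by zero outside $\Omega$.

\begin{lemma}
\label{lemma corrector}
There are $\kappa\in(0,1]$ and $N_{1}$, depending only on
$d,\delta,p,\hat N$, such that for every $\lambda\geq0$ and
$g\in L_{p}(\Omega)$ the equation
$$
Ah:=(\lambda-L)h+\rho^{-2}Sh=g
$$
has a solution $h\in\WO^{2}_{p}(\Omega)$ with
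$[h]_{\rho}\leq4\hat N\|g\|$ and
\begin{equation}
\label{pointwise}
\rho^{-2}|Sh(z)|\leq N_{1}\rho^{-d/p}\|\eta_{z}g\|,\qquad z\in\bR^{d}.
\end{equation}
\end{lemma}

\begin{proof}
Take any $h\in\WO^{2}_{p}(\Omega)$, let $\eta$ be either $1$ or
$\eta_{z}$, and set $v=\eta h$. Then
\begin{multline}
\label{identity}
(\lambda+\rho^{-2}-L_{0})v-\eta Ah=\eta b^{i}D_{i}h-cv\\
+\rho^{-2}\eta(h-Sh)-2a^{ij}D_{i}\eta D_{j}h-hL_{0}\eta.
\end{multline}
By \eqref{phi} we have $|D\eta|\leq\kappa\rho^{-1}\eta$ and
$|D^{2}\eta|\leq N(d)\kappa\rho^{-2}\eta$. In particular,
$$
\eta|Dh|\leq|Dv|+\rho^{-1}|v|,\qquad \|\eta Dh\|\leq\rho[v]_{\rho}.
$$
Next, the zero extension of $h$ is in $W^{1}_{p}$, so that (a.e.)
$$
|h(x)-Sh(x)|\leq\kappa\rho\dashint_{B_{\kappa\rho}}
\int_{0}^{1}|Dh(x+ty)|\,dtdy.
$$
Here $\eta(x)\leq e\,\eta(x+ty)$, and Minkowski's inequality gives
$$
\|\eta(h-Sh)\|\leq e\kappa\rho\|\eta Dh\|\leq e\kappa\rho^{2}[v]_{\rho}.
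$$
Thus the last three terms in \eqref{identity} have total norm at most
$N(d,\delta)\kappa[v]_{\rho}$. By \eqref{small}, the first two terms on
the right have total norm at most $[v]_{\rho}/(2\hat N)$. We fix
$\kappa$ so that $N(d,\delta)\kappa\leq1/(4\hat N)$ and obtain
\begin{equation}
\label{close}
\|(\lambda+\rho^{-2}-L_{0})v-\eta Ah\|\leq\frac{3}{4\hat N}[v]_{\rho}.
\end{equation}

By Theorem \ref{theorem L0}, the inverse of $\lambda+\rho^{-2}-L_{0}$
acts from $L_{p}(\Omega)$ to $(\WO^{2}_{p}(\Omega),[\,\cdot\,]_{\rho})$
with norm at most $\hat N$. Therefore \eqref{close} with $\eta=1$ shows
that $A$ is invertible, and \eqref{close} with either choice of $\eta$
shows that
$$
[\eta h]_{\rho}\leq4\hat N\|\eta Ah\|.
$$
Now take $h=A^{-1}g$. As $\eta_{z}\geq e^{-2}$ in $B_{\kappa\rho}(z)$,
H\"older's inequality gives
$$
\rho^{-2}|Sh(z)|\leq e^{2}|B_{\kappa\rho}|^{-1/p}\rho^{-2}\|\eta_{z}h\|
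\leq4e^{2}\hat N|B_{\kappa}|^{-1/p}\rho^{-d/p}\|\eta_{z}g\|,
$$
which is \eqref{pointwise}.
\end{proof}

We keep this $\kappa$ and set $\gamma_{0}=\kappa/(2\rho)$. The second
lemma says that, as far as barriers are concerned, $b$ acts like a
bounded drift of size $N_{2}\theta_{b}/\rho$.

\begin{lemma}
\label{lemma barrier}
There is $N_{2}=N_{2}(d,\delta,p,\hat N)$ with the following property.
Let $\lambda\geq0$, $u\in\WO^{2}_{p}(\Omega)$, and $f=(\lambda-L)u$.
Let $\psi$ and $w$ be smooth functions on $\bR^{d}$ such that
$|Dw|\leq\gamma_{0}w$ in $\bR^{d}$ and
$\psi,D\psi,D^{2}\psi\in L_{p}(\Omega)\cap L_{\infty}(\Omega)$. Suppose
that in $\Omega$ we have $\psi\geq0$, $|D\psi|\leq w$, and
\begin{equation}
\label{barrier}
(\lambda-L_{0})\psi(z)\geq N_{2}\theta_{b}\rho^{-1}w(z)
+N_{1}\rho^{-d/p}\|\eta_{z}f\|.
\end{equation}
Then $\|u\|\leq\rho^{2}\big(8\hat N\|f\|+5[\psi]_{\rho}\big)$.
\end{lemma}

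\begin{proof}
We have $w(x)\leq w(z)e^{\gamma_{0}|x-z|}$ and
$\eta_{z}(x)\leq e^{-2\gamma_{0}|x-z|}$. By \eqref{morrey b}, the
integral of $|b|^{p}$ over any ball of radius $\rho$ is at most
$N(d)\theta_{b}^{p}\rho^{d-p}$. Covering $\bR^{d}$ by such balls
centered at $z+\rho n/\sqrt d$, $n\in\bZ^{d}$, we find
$$
\|\eta_{z}b^{i}D_{i}\psi\|^{p}\leq Nw^{p}(z)\theta_{b}^{p}\rho^{d-p}
\sum_{n\in\bZ^{d}}e^{-p\kappa|n|/(2\sqrt d)},\qquad N=N(d,p).
$$
Hence there is $N_{2}=N_{2}(d,\delta,p,\hat N)$ such that
\begin{equation}
\label{drift}
N_{1}\rho^{-d/p}\|\eta_{z}b^{i}D_{i}\psi\|
\leq N_{2}\theta_{b}\rho^{-1}w(z).
\end{equation}

Let $h^{\pm}$ be the functions given by Lemma \ref{lemma corrector} for
$g^{\pm}=\pm f+b^{i}D_{i}\psi$. Then
$$
(\lambda-L)(\psi+h^{\pm}\mp u)
=(\lambda-L_{0})\psi+c\psi-\rho^{-2}Sh^{\pm}.
$$
The right-hand side is bounded, and it is nonnegative by
\eqref{pointwise}, \eqref{drift}, and \eqref{barrier}. Lemma
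\ref{lemma max} yields $\pm u\leq\psi+h^{\pm}$, whence
$|u|\leq\psi+|h^{+}|+|h^{-}|$. It remains to note that
$\|\psi\|\leq\rho^{2}[\psi]_{\rho}$ and, by \eqref{small},
$$
\rho^{-2}\|h^{\pm}\|\leq4\hat N\|g^{\pm}\|
\leq4\hat N\|f\|+2[\psi]_{\rho}.
$$
\end{proof}

\section{Proof of Theorem \ref{theorem bounded}}
\label{section bounded}

In addition to \eqref{theta} we require that
\begin{equation}
\label{theta extra}
4N_{2}\theta_{b}\leq\delta\kappa.
\end{equation}
Since $\kappa$ and $N_{2}$ depend only on $d,\delta,p,\hat N$, this
condition involves neither $\rho$ nor $R_{0}$. It says that
$N_{2}\theta_{b}\rho^{-1}\leq\delta\gamma_{0}/2$.

Take $u$ and $f$ as in Remark \ref{remark reduction}. After a shift of
the origin, $\Omega\subset\{0<x^{1}<R\}$, where $R$ is the diameter of
$\Omega$. Put
$$
\psi=t\big(e^{\gamma_{0}R}-e^{\gamma_{0}x^{1}}\big),\qquad
w=t\gamma_{0}e^{\gamma_{0}x^{1}},\qquad
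t=\frac{2N_{1}\rho^{-d/p}}{\delta\gamma_{0}^{2}}\,\|f\|.
$$
Then $|D\psi|=w$ and $|Dw|=\gamma_{0}w$. In $\Omega$ we have
$\psi\geq0$, $w\geq t\gamma_{0}$, and
$$
(\lambda-L_{0})\psi\geq\delta\gamma_{0}w
\geq\tfrac12\delta\gamma_{0}w+\tfrac12\delta\gamma_{0}^{2}t
\geq N_{2}\theta_{b}\rho^{-1}w+N_{1}\rho^{-d/p}\|f\|.
$$
This implies \eqref{barrier}, because $\eta_{z}\leq1$. Clearly
$[\psi]_{\rho}\leq N\|f\|$ with $N$ as in the statement of the theorem,
so Lemma \ref{lemma barrier} gives \eqref{goal}. \qed

\section{Proof of Theorem \ref{theorem whole}}
\label{section whole}

Again take $u$ and $f$ as in Remark \ref{remark reduction}, now with
$\lambda\geq\varepsilon_{0}$. If $f=0$, Lemma \ref{lemma barrier} with
$\psi=w=0$ gives $u=0$. Otherwise, for $\gamma\in(0,\gamma_{0}]$ to be
chosen below, put
$$
\psi(z)=t\Big(\int_{\bR^{d}}\phi^{p}\big(\gamma(x-z)\big)
|f(x)|^{p}\,dx\Big)^{1/p},\qquad
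w=\gamma\psi,\qquad t=\frac{2N_{1}\rho^{-d/p}}{\varepsilon_{0}}.
$$
The function $\psi$ is positive, bounded, and smooth. Differentiating
under the integral sign and using \eqref{phi}, we get
$|D(\psi^{p})|\leq p\gamma\psi^{p}$ and
$|D^{2}(\psi^{p})|\leq N(d,p)\gamma^{2}\psi^{p}$, whence
$$
|D\psi|\leq\gamma\psi,\qquad|D^{2}\psi|\leq N(d,p)\gamma^{2}\psi.
$$
In particular, $|D\psi|\leq w$, $|Dw|\leq\gamma_{0}w$, and
$$
(\lambda-L_{0})\psi-N_{2}\theta_{b}\rho^{-1}w
\geq\big(\varepsilon_{0}-N(d,\delta,p)\gamma^{2}
-N_{2}\theta_{b}\rho^{-1}\gamma\big)\psi.
$$
Fix $\gamma$ so small that the factor in parentheses is at least
$\varepsilon_{0}/2$. Since $\phi$ decreases in $|x|$ and
$\gamma\leq\kappa/\rho$, we have $\psi(z)\geq t\|\eta_{z}f\|$, and
\eqref{barrier} follows from the choice of $t$.

Finally, by Fubini's theorem
$\|\psi\|=t\gamma^{-d/p}\|\phi\|\,\|f\|$. Together with the above bounds
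on $D\psi$ and $D^{2}\psi$ this gives $[\psi]_{\rho}\leq N\|f\|$ with
$N$ as in the statement of the theorem, and Lemma \ref{lemma barrier}
yields \eqref{goal}. \qed

\end{document}
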